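\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Fourth Painlev\'e transcendents]{Global asymptotics of the fourth Painlev\'e transcendents, uniform in the direction and in the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We approximate every solution $y$ of the fourth Painlev\'e equation, in a full neighbourhood of infinity, by elliptic functions and their degenerations, with modulus and phase given by the monodromy data. The chordal error for $y/x$ is $O(x^{-2})$. This order is best possible, and the constants do not depend on the solution.
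\end{abstract}
\maketitle

\section{Introduction}

All solutions of the fourth Painlev\'e equation
\begin{equation*}\tag*{P$_{\mathrm{IV}}$}
y''=\frac{(y')^2}{2y}+\frac32y^3+4xy^2+(2x^2-4\alpha+\beta)y-\frac{\beta^2}{2y}
\end{equation*}
are meromorphic in the plane. Kitaev \cite{Ki1} realised this equation as the isomonodromy condition for
\begin{equation}\label{lax}
\frac{d\Psi}{d\xi}=\left(\Bigl(\frac{\xi^3}2+(x+y)\xi+\frac\alpha\xi\Bigr)\sigma_3
+i\begin{pmatrix}0&(\xi^2+2x)\mathrm u+\mathrm u'\\(\xi^2+2x)\mathrm v-\mathrm v'&0\end{pmatrix}\right)\Psi,
\end{equation}
where $y=\mathrm{uv}$ and $\beta=\mathrm u'\mathrm v-\mathrm{uv}'+2xy-y^2$. Kapaev \cite{Ka1} announced a description of the elliptic, trigonometric and truncated behaviour at infinity in terms of the Stokes multipliers. After work of Vereshchagin \cite{Ve} on a special case, Shimomura \cite[Section 2]{Sh} proved the elliptic formula
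\begin{equation}\label{old}
y(x)=x\,\PP\bigl(\tfrac12x^2+\chi+O(x^{-\delta});A_\phi\bigr).
\end{equation}
Here $y$ is a fixed solution with generic monodromy data, $\delta>0$ is unspecified, and $\phi\notin\frac\pi4\Z$ is fixed. The point $x$ is confined to a thin strip along the ray $\arg x=\phi$, with neighbourhoods of the poles removed. The excluded rays are studied in \cite{Ki2,IK,XXZ}, and truncated solutions in \cite{Ka2}. For P$_{\mathrm I}$ and P$_{\mathrm V}$, an error exponent $-1$ in the Boutroux variable is known in such strips \cite{Sh1,Sh5}. Transitions between the regimes are treated for P$_{\mathrm I}$ and P$_{\mathrm{II}}$ in \cite{Ki4}, and for P$_{\mathrm{II}}$ on the real axis, with a varying Stokes multiplier, in \cite{Bo}.

In this paper we remove all the restrictions on \eqref{old}. We show that there are $C$ and $R$, depending only on a bound for $|\alpha|+|\beta|$, such that for \emph{every} solution and \emph{every} $x$ with $|x|\ge R$ the value $y(x)/x$ is within chordal distance $C|x|^{-2}$ of an explicit expression. Poles, Stokes rays and truncated solutions are included. The monodromy data may depend on $x$ in any way and may be arbitrarily large.

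Section \ref{s2} states the results. Theorem \ref{t1} concerns non-degenerate elliptic curves, Theorem \ref{t2} concerns nearly degenerate ones, and Theorem \ref{t3} says that one of the two always applies. Theorem \ref{t4} continues both formulas to all orders, and Corollary \ref{cor} is the sharp form of \eqref{old}. Section \ref{s3} collects basic facts on the space of initial values, which was used for the asymptotics of P$_{\mathrm{IV}}$ in \cite{JR}. Section \ref{s4} contains the WKB analysis. It uses the reduction to an anharmonic oscillator, as in \cite{MR}, and the method of triangulations and cross-ratios of \cite{GMN,IN,BS}. Section \ref{s5} solves the direct monodromy problem. Near a degenerate curve we do not analyse coalescing turning points. We obtain the estimates from the non-degenerate ones by the maximum principle in two variables, and the Gamma factors from the zeros of the monodromy invariants. Section \ref{s6} proves the main results by an inversion in the spirit of \cite{Ki3}. The facts on periods are proved in Section \ref{s7}. Formula \eqref{old} is not used.

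We use the following symbols:

(1) $t=\frac12x^2$, $\gamma=\alpha-\beta$, $\sigma_3=\operatorname{diag}(1,-1)$, and $\phi_k=2\arg x-\frac12k\pi$ for a fixed value of $\arg x$;

(2) $\dist$ is the chordal distance on the Riemann sphere;

(3) $(\alpha,\beta)$ stays in a bounded set, on which all constants may depend.

\section{Results}\label{s2}

The monodromy data are those of \cite[Section 2]{Sh}. Let $\Psi_j$ be the solution of \eqref{lax} that equals $(I+O(\xi^{-1}))\exp((\frac18\xi^4+\frac12x\xi^2+\gamma\ln\xi)\sigma_3)$ in $|\arg\xi+\frac\pi8-\frac\pi4j|<\frac\pi4$. The matrix $\Psi_j^{-1}\Psi_{j+1}$ is unipotent, upper triangular for odd $j$ and lower triangular for even $j$, with off-diagonal entry $s_j$. Put
\[
P_j=1+s_js_{j+1},\qquad X_{2j-3}=P_j\,e^{(-1)^j2\pi i\gamma/3},\qquad X_{2j-2}=P_jP_{j+1}-1 .
\]
The numbers $X_k=X_{k+8}$ depend only on the solution $y$. Let $N=N_k$ be $1$ for even $k$ and $3$ for odd $k$. For each $k$ define $a_j$ $(j\in\Z)$ by $a_{j+N}=a_j+1$, with $a_0=\frac12$ for even $k$ and
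\[
(a_0,a_1,a_2)=\begin{cases}
\bigl(\frac{2\alpha+\beta}6,\ \frac12+\frac{\beta-4\alpha}6,\ 1+\frac{\alpha-\beta}3\bigr),&k\equiv1\bmod4,\\[3pt]
\bigl(\frac{\beta-\alpha}3,\ \frac12+\frac{4\alpha-\beta}6,\ 1-\frac{2\alpha+\beta}6\bigr),&k\equiv3\bmod4.\end{cases}
\]
By Lemma \ref{mono} we have exchange relations of cluster type (cf.\ \cite{CMR}):
\begin{equation}\label{exch}
X_{k-1}X_{k+1}=\prod_{j=0}^{N-1}\bigl(1-e^{-2\pi ia_j}X_k\bigr).
\end{equation}

For $A\ne0,\frac8{27}$ let $\PP(u;A)$ be the elliptic function with
\[
\PP_u^2=\PP^4+4\PP^3+4\PP^2+4A\PP,\qquad\PP(0;A)=0 .
\]
Put $\kappa_k=\frac{27}8A$ for odd $k$ and $\kappa_k=1-\frac{27}8A$ for even $k$. With $F(\kappa)={}_2F_1(\frac13,\frac23;1;\kappa)$ and $G(\kappa)=\int_0^\kappa F$, set
\[
\Omega_k=\pi i^k\sqrt{3/N_k}\,F(\kappa_k),\qquad
Z_k=\tfrac{8\pi}{27}\,i^{-k}\sqrt{3/N_k}\;t\,G(\kappa_k),
\]
and $\arg Z_k=\phi_k+\arg G(\kappa_k)$. All branches are continued from $0<A<\frac8{27}$. By Lemma \ref{per}, $\Omega_k$ and $\Omega_{k+1}$ generate the periods of $\PP$.

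\subsection{Non-degenerate curves}
We say that $(x,A)$ is \emph{of type $k$} if
\[
\im\kappa_k\ge0\quad\text{and}\quad|\arg Z_k+\arg Z_{k+1}|\le\pi,
\]
the continuation being made within $\im\kappa_k\ge0$. Every pair with $x\neq0$ and $A\ne0,\frac8{27}$ has a type, because $k\mapsto k+2$ lowers the sum by $2\pi$.

\begin{thm}\label{t1}
For any $\delta,M>0$ there are $C,R$ with the following property. Let $y$ be any solution of $\mathrm P_{\mathrm{IV}}$ and let $|x|\ge R$. Suppose that $(x,A)$ is of type $k$, that $|\kappa_0|,|\kappa_1|\ge\delta$, and that
\begin{equation}\label{bout}
\bigl|\ln|X_j|+\re Z_j\bigr|\le M\qquad(j=k,k+1).
\end{equation}
Then
\[
\dist\bigl(y(x)/x,\ \PP(t+\chi_k;A)\bigr)\le C|x|^{-2},\qquad
\chi_k=\frac{\Omega_{k+1}\ln X_k-\Omega_k\ln X_{k+1}}{2\pi i}.
\]
\end{thm}

Condition \eqref{bout} is an inhomogeneous form of the Boutroux equations. No bound on $A$ is assumed.

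\subsection{Nearly degenerate curves}\label{s22}
Ramanujan's cubic nome
\[
q=\exp\Bigl(-\frac{2\pi}{\sqrt3}\frac{F(1-\kappa_k)}{F(\kappa_k)}\Bigr)=\frac{\kappa_k}{27}+O(\kappa_k^2)
\]
is a holomorphic coordinate near $\kappa_k=0$, and $N\ln q=\pm2\pi i\,\Omega_{k\pm1}/\Omega_k$. For $l\in\Z$ put
\[
\PP_{k,l}(w_+,w_-)=\PP\Bigl(\frac{\Omega_k}{2\pi i}\ln(q^lw_+);A\Bigr),\qquad\text{where }q=w_+w_- .
\]
By Lemma \ref{tate} this extends to $w_+w_-=0$ as a holomorphic map to the sphere.

Suppose that $X_k\ne0$. Write $X_k=e^{-2\pi i\nu}$ and $n_j=\nu+a_j$. Let $l$ be an integer for which $n=n_l$ is small compared with $t$, and determine $A$, with $\kappa_k$ small, from $Z_k=2\pi in$. Then
\[
\varpi:=n/q=\varpi_0(1+O(\kappa_k)),\qquad\varpi_0=-4i\sqrt{3/N}\,i^{-k}t,
\]
is defined also for $n=0$. Taking $\arg(\pm\varpi)$ near $\phi_k\mp\frac\pi2$, we set
\begin{equation}\label{w}
\begin{split}
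w_+&=X_{k-1}\,e^{2\pi it/\Omega_k}\prod_{j=l}^{l+N-1}\frac{\Gamma(1-n_j)}{\sqrt{2\pi}}\,e^{-n}(-\varpi)^{n_j-1/2},\\
w_-&=X_{k+1}\,e^{-2\pi it/\Omega_k}\prod_{j=l+1}^{l+N}\frac{\Gamma(n_j)}{\sqrt{2\pi}}\,e^{n}\varpi^{1/2-n_j}.
\end{split}
\end{equation}
Relation \eqref{exch} and the reflection formula give $w_+w_-=q$. If an expression $0\cdot\infty$ occurs, $(w_+,w_-)$ means any limit of such pairs along solutions tending to $y$, with varying $\alpha,\beta$ and with all $n_j\notin\Z$.

\begin{thm}\label{t2}
There is an absolute constant $\delta_0>0$, and for any $M>0$ there are $C,R$, with the following property. Let $y$ be any solution with $X_k\ne0$, let $|x|\ge R$ and $|\arg x-\frac\pi4k|\le\frac\pi4$. If $|n_l|\le\delta_0|t|$ and $|w_\pm|\le M$, then
\[
\dist\bigl(y(x)/x,\ \PP_{k,l}(w_+,w_-)\bigr)\le C|x|^{-2}.
\]
\end{thm}

\begin{rem}
An expression $0\cdot\infty$ can be evaluated from $w_+w_-=q$, unless $X_{k-1}=X_{k+1}=0$ and $X_k$ is a multiple root of the cubic in \eqref{exch}. This exception requires one of $\alpha-\frac12$, $\frac12\beta$, $\alpha-\frac12\beta-\frac12$ to be an integer, which is the condition for a Riccati family to exist. Only in this case can the limit carry information beyond the $X_j$.
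\end{rem}

\subsection{Global statements}
\begin{thm}\label{t3}
There are $\delta,M,R$ such that, for every solution $y$ and every $x$ with $|x|\ge R$, the hypotheses of Theorem \ref{t1} hold for some $(k,A)$ or those of Theorem \ref{t2} hold for some $(k,l)$.
\end{thm}

\begin{thm}\label{t4}
In Theorem \ref{t1} with $|A|\le M$, and in Theorem \ref{t2}, the approximation is the first term of an asymptotic series $y/x\sim\sum_{m\ge0}\eta_mx^{-2m}$. It is uniform in $y$ while $|\eta_0|\le M$; for $|\eta_0|\ge1$ the reciprocal series represents $x/y$ uniformly. In the first case $\eta_m$ is a meromorphic function of $A$ and of $\ell_j=\ln X_j+Z_j$ $(j=k,k+1)$, where $|\im\ell_j|\le\pi$. In the second it is a meromorphic function of $w_\pm$. These functions do not depend on $y$.
\end{thm}

For $\arg x=\phi$, the Boutroux equations $\re Z_0=\re Z_1=0$ have a unique solution $A_\phi$. It is continuous in $\phi$, and differs from $0$ and $\frac8{27}$ when $\phi\notin\frac\pi4\Z$ \cite[Propositions 8.6 and 8.15]{Sh}.

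\begin{cor}\label{cor}
Let $y$ be a fixed solution with $X_kX_{k+1}\ne0$. Then
\[
\dist\bigl(y(x)/x,\ \PP(t+\chi_k;A_{\arg x})\bigr)=O(x^{-2})
\]
as $x\to\infty$, uniformly in each closed subsector of $\frac\pi4k<\arg x<\frac\pi4(k+1)$. On no ray of this sector is the left-hand side $o(x^{-2})$.
\end{cor}

\begin{rem}
The periods in \cite{Sh} are $\Omega^*_{\mathbf a_*}=\Omega_1$ and $\Omega^*_{\mathbf b_*}=-\Omega_0$. So for $k=-1,0$ our hypothesis and phase are those of \cite[Corollary 2.3]{Sh}. In the sectors of \cite[Theorem 2.4]{Sh} with odd $n$, our two logarithms have the opposite sign. This comes from the sign of $x^2$ under the rotation $x=i^n\tilde x$.
\end{rem}

\begin{rem}
If $n$ is bounded, we may replace $\varpi$ by $\varpi_0$ and $2\pi it/\Omega_k-Nn$ by $-N\varpi_0/6$ in \eqref{w}, at the cost of a factor $1+O(x^{-2})$. For even $k$,
\[
\PP_{k,l}(w,0)=\PP_{k,l}(0,w)=-\frac23+\frac{2w}{1+w+w^2}.
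\]
Thus Theorem \ref{t2} establishes the passage from elliptic to trigonometric asymptotics, which is treated formally in \cite[Section 2.3]{Sh}. For the Clarkson--McLeod solutions and $k=4$ it gives the formula of \cite[Theorem 1.1]{XXZ}.

If $X_{k+1}=0$ and the roots in \eqref{exch} are simple, we can take $n=0$. Then $w_-=0$, and $w_+$ decays exponentially inside the sector of Corollary \ref{cor}. So $y/x$ tends there to $0$, $-\frac23$ or $-2$, and the solution is truncated.
\end{rem}

\section{Basic facts}\label{s3}

\subsection{The space of initial values}
Define $f_0=y$, $f_1-f_2=(y'+\beta)/y$ and $f_0+f_1+f_2=-2x$. Then P$_{\mathrm{IV}}$ takes the symmetric form \cite{NY}
\begin{equation}\label{sym}
f_j'=f_j(f_{j+1}-f_{j+2})+c_j\quad(j\in\Z/3),\qquad c=(-\beta,\ \beta-2\alpha-1,\ 2\alpha-1).
\end{equation}
We regard \eqref{sym} as a flow in the variables $(f,c)\in\mathbb C^6$, with $x=-\frac12\sum f_j$. For each $j$ attach a chart $(r,s,x,c)$ by $f_j=-r(c_j+rs)$, $f_{j+1}=1/r$. In it
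\[
r'=1+2r(x+f_j)-c_{j+1}r^2,\quad s'=-2s(x+f_j)+(c_j+rs)^2+c_{j+1}(c_j+2rs).
\]
Every solution of P$_{\mathrm{IV}}$ is a holomorphic trajectory in the resulting manifold, defined for all $x$ \cite{Ok}. Let $\Sigma$ be the hypersurface $r=0$ in the chart $j=0$. It is transversal to the flow.

For $c=0$, both $x$ and $h=-f_0f_1f_2=-s(1+r(2x+f_j))$ are first integrals. Their level sets are projective plane cubics, each meeting $\Sigma$ once. We always write $h=Ax^3$. Let $Q_0(x,A,u)$ be the point of the cubic reached from $\Sigma$ after time $u/x$. There $f_0=x\PP(u;A)$.

The flow is homogeneous if $x,f_j,r,s,c$ and time have the weights $1,1,-1,3,2$ and $-1$. Given a point $Q_0$ with $c=0$, put
\[
\lambda=|x|+|h|^{1/3},\qquad\eps=\lambda^{-2}\le|x|^{-2}.
\]
A quantity of weight $m$ is \emph{scaled} by dividing it by $\lambda^m$. A point $Q$ with $c$ as in \eqref{sym} is \emph{close} to $Q_0$ if their distance after scaling is $O(\eps)$.

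\begin{lem}\label{close}
The following hold uniformly for large $|x|$.

$(1)$ Every point $Q$ is close to some $Q_0$ with the same $x$.

$(2)$ Closeness is preserved by the flow over bounded scaled times.

$(3)$ If $Q$ is close to $Q_0$, then $\dist(f_0(Q)/x,f_0(Q_0)/x)=O(x^{-2})$.
\end{lem}
\begin{proof}
Let $|f_j|$ be the least of the three moduli at $Q$. Put
\[
\hat h=-f_{j+2}(f_jf_{j+1}+c_j)=sf_{j+2}/f_{j+1},
\]
and scale so that $|x|+|\hat h|^{1/3}=1$. Either all three moduli are at most $10$, or $|f_{j+1}|,|f_{j+2}|\ge4$ with ratio between $\frac13$ and $3$. In the latter case $|r|\le\frac14$ and $|s|\le3$. So $Q$ lies in a fixed compact part of one of the four charts, and replacing $c$ by $0$ there proves (1).

The same argument shows that the scaled points $Q_0$ form a compact set. It is invariant, so (2) follows from holomorphic dependence on initial values. Finally, $f_0$ is a holomorphic map to the sphere, so $\dist(f_0(Q)/\lambda,f_0(Q_0)/\lambda)=O(\eps)$. Multiplication by $\lambda/x$ expands chordal distances at most by the factor $\lambda/|x|$, which gives (3).
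\end{proof}

\subsection{Monodromy data}
A constant diagonal gauge changes the upper and lower off-diagonal entries of the coefficient matrix in \eqref{lax} into $\xi^2-f_2$ and $-f_0\xi^2+f_0f_1-\beta$. Hence the $X_k$ are first integrals, holomorphic in $f,\alpha,\beta$. By transversality they extend holomorphically to $r=0$. Call $(\alpha,\beta)$ \emph{generic} if $2\alpha\notin\Z$ and no $c_j$ lies in $2\Z$. Then $a_0,\dots,a_{N-1}$ are distinct modulo $\Z$.

\begin{lem}\label{mono}
Relation \eqref{exch} holds. For generic $(\alpha,\beta)$, a solution with $X_k\ne0$ is determined by $X_{k-1},X_k,X_{k+1}$.
\end{lem}
\begin{proof}
With $T=P_1P_3+s_1s_4$, the equation of the monodromy surface \cite[Section 2]{Sh} is
\[
Te^{-\pi i\gamma}-P_2e^{\pi i\gamma}=-2i\sin\pi\alpha .
\]
Shifting the indices of the $s_j$ by one reverses the signs of $\alpha$ and $\beta$ in it. So it suffices to treat $k=0,1$. For $k=0$, \eqref{exch} holds by definition. For $k=1$ it is the identity
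\[
X_0X_2=(P_2-1)(P_2T-1)=e^{2\pi i\gamma}(P_2-1)(P_2-e^{\pi i\beta})(P_2+e^{\pi i(\beta-2\alpha)}).
\]

For $k=1$ the three given numbers determine $P_1,P_2,P_3,T$. For $k=0$ they determine $P_1,P_2,T$ and $s_4/s_2=(T-P_1)/X_0$. In both cases $s_1s_2,s_2s_3,s_3s_4,s_1s_4$ are known. These do not all vanish, for otherwise $P_2=T=1$ and the cubic would have a double root. So the $s_j$ are determined up to a diagonal gauge.

If two systems at the same $x$ have equal $s_j$, then $\Psi_1\tilde\Psi_1^{-1}$ is single-valued and tends to $I$ at infinity. It is holomorphic at $0$, since the common monodromy has the distinct eigenvalues $e^{\pm2\pi i\alpha}$. Hence it equals $I$, and the systems coincide.
\end{proof}

Near $\Sigma$, multiply the upper off-diagonal entry by $r$ and divide the lower one by $r$. On $\Sigma$ they become $1$ and $-\beta\xi^2-s$. The first component of a solution then satisfies
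\begin{equation}\label{osc}
\psi''=\Bigl(V+\mu\bigl(\xi^2+\tfrac23x\bigr)+\frac{\alpha(\alpha-1)}{\xi^2}\Bigr)\psi,\qquad V=\tfrac14\xi^2(\xi^2+2x)^2+h,
\end{equation}
where $\mu=\gamma+\frac32$ and $h=-s+(2\alpha-\frac23\gamma)x$. We label the points of $\Sigma$ by these $(x,h)$. Such a point is close to $Q_0(x,A,0)$.

The columns of the $\Psi_j$ give solutions $\psi_j$ of \eqref{osc}, recessive in $|\arg\xi-\frac\pi4j|<\frac\pi8$, with $\psi_{j+1}=\psi_{j-1}+s_j\psi_j$. Let $W_{jm}$ be the Wronskian of $\psi_j$ and $\psi_m$, and put
$\langle j_1,j_2,j_3,j_4\rangle=W_{j_1j_4}W_{j_2j_3}/(W_{j_1j_2}W_{j_3j_4})$.
The recursion gives
\begin{equation}\label{cross}
P_j=-\langle j-1,j,j+1,j+2\rangle,\qquad X_{2j-2}=\langle j-1,j,j+2,j+3\rangle .
\end{equation}

\subsection{Degenerate cubics}
The next lemma is the standard local model of a fibre of Kodaira type $\mathrm I_N$.

\begin{lem}\label{tate}
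Fix $k$. Let $\Theta_l(p_+,p_-)=Q_0(1,A,u)$, where $q=p_+p_-$ and $e^{2\pi iu/\Omega_k}=q^lp_+$. Then $\Theta_l$ extends holomorphically to a domain $|p_+p_-|<\delta_1$. It maps a neighbourhood of the origin biholomorphically onto a neighbourhood, in the surface $\{c=0,\ x=1\}$, of a node of the cubic $\kappa_k=0$. The images of the points with $|p_\pm|\le1$, for $0\le l<N$, cover all cubics with $|q|<\delta_1$.
\end{lem}
\begin{proof}
The cubic $\kappa_k=0$ is a cycle of $N$ rational curves. For odd $k$ it is the triangle $f_0f_1f_2=0$, and for even $k$ it has one node, at $f_0=f_1=f_2=-\frac23$. The flow is Hamiltonian, and each node is a non-degenerate critical point of $h$. By the isochore Morse lemma \cite{Vey}, $h$ is a function of the product of suitable canonical coordinates. So there are coordinates $v_\pm$ with $q=v_+v_-$ and $v_\pm'=\pm2\pi iv_\pm/\Omega_k$, since $\Omega_k$ is the period of the vanishing cycle. The flow extends them along the adjacent components.

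Near the smooth part of a component, two zero-free solutions of $v'=2\pi iv/\Omega_k$ differ by a zero-free factor depending only on $q$. Apply this to $e^{2\pi iu/\Omega_k}$ and $v_+$ at the first node, then to $1/v_-$ and the coordinate $v_+$ of the next node, and so on. At the $l$-th node, $p_\pm/v_\pm$ are therefore zero-free holomorphic functions of $q$. The last assertion follows from $\Theta_{l+N}=\Theta_l$ and $\Theta_l(p_+,p_-)=\Theta_{l+1}(1/p_-,p_+p_-^2)$.
\end{proof}

\section{Trajectories and WKB analysis}\label{s4}

Let $h(27h-8x^3)\ne0$, so that $V$ has six simple zeros. For real $\vartheta$, consider the trajectories $\im(e^{-i\vartheta}\int\sqrt V\,d\xi)=\text{const}$. We recall their structure \cite[Sections 3 and 4]{BS}. Those issuing from the zeros cut the plane into eight half-planes and at most five strips. There are five strips exactly when no trajectory joins two zeros, and the decomposition is then stable under perturbation. In that case, one trajectory from each half-plane and strip gives a triangulation of an octagon, with one zero in each triangle. The vertex $j$ lies at infinity in the direction $\frac14(j\pi+\vartheta)$.

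By Lemma \ref{per} the $Z_j$ are periods of $\sqrt V\,d\xi$. So they continue to the universal covering of $\{h(27h-8x^3)\ne0\}$, including the points with $x=0$. On this covering consider the triples $(x,h,\vartheta)$ with
\begin{equation}\label{cell}
0<\arg Z_k-\vartheta<\pi,\qquad-\pi<\arg Z_{k+1}-\vartheta<0 .
\end{equation}
Let $\mathcal W_k$ be the component containing the triples with $0<A<\frac8{27}$ and $0<\phi_k-\vartheta<\frac\pi2$. Let $\mathcal D_k$ be the open set of $(x,h)$ such that $(x,h,\vartheta)\in\mathcal W_k$ for some $|\vartheta|<\frac\pi2$.

\begin{lem}\label{tri}
Throughout $\mathcal W_0$ there is a triangulation with the diagonals $(0,4)$, $(1,3)$, $(1,4)$. Throughout $\mathcal W_{-1}$ there is one with the diagonals $(0,4)$, $(1,3)$, $(0,3)$.
\end{lem}
\begin{proof}
First let $x>0$ and $0<A<\frac8{27}$. The zeros $\pm\xi_1,\pm\xi_3,\pm\xi_5$ of $V$ are imaginary, with $0<\im\xi_1<\im\xi_3<\im\xi_5$. In the first quadrant take $S=\int_0^\xi\sqrt V\,d\xi$, positive for $\xi>0$. By Lemma \ref{per},
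\begin{equation}\label{rect}
\begin{gathered}
S(\xi_1)=iH,\qquad S(\xi_3)=iH-L,\qquad S(\xi_5)=-L,\\
2L=Z_0,\qquad2iH=Z_{-1}=-Z_1 .
\end{gathered}
\end{equation}
Here $S(\xi_5)$ is real because $S-\frac18\xi^4-\frac12x\xi^2$ has a real limit at infinity. This Schwarz--Christoffel integral maps the quadrant onto the plane with the ray $[0,\infty)$ and the rectangle $0,\,iH,\,iH-L,\,-L$ removed. The other quadrants are obtained by reflection.

Follow the lines of direction $\vartheta$, $0<|\vartheta|<\frac\pi2$, through the sides of the rectangle. The trajectories crossing $(-\xi_1,\xi_1)$ join the vertices $0,4$, and those crossing $(\xi_3,\xi_5)$ join $1,3$. Those crossing $(\xi_1,\xi_3)$ join $1,4$ if $\vartheta<0$, and $0,3$ if $\vartheta>0$. With their images under $\xi\mapsto-\xi$ we get five strips. This proves the claim at one point of $\mathcal W_k$, for $k=0$ and $k=-1$. By \eqref{rect}, each width is $\frac12|\im e^{-i\vartheta}Z_j|$ or $|\im e^{-i\vartheta}Z_j|$ with $j\in\{k,k+1\}$.

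The subset of $\mathcal W_k$ where this description holds is open. At a limit point in $\mathcal W_k$ the widths stay bounded below, by \eqref{cell}. If a trajectory joined two zeros there, nearby differentials would have a straight segment between two zeros with arbitrarily small $\im(e^{-i\vartheta}\int\sqrt V\,d\xi)$. This is impossible, because such a segment crosses a whole strip. By stability the subset is also closed, so it is all of $\mathcal W_k$.
\end{proof}

\begin{prop}\label{wkb}
At a point $(x,h)$ of $\Sigma$ we have $X_j=\exp(-Z_j+O(\eps))$ for $j=k,k+1$, uniformly while the scaled pair $(x,h)$ stays in a compact subset of $\mathcal D_k$.
\end{prop}
\begin{proof}
We show that the cross-ratio belonging to $X_j$ in \eqref{cross} is $\exp(-Z_j+O(\eps))$ for even $j$, and $\exp(-Z_j-\frac{2\pi}3i^j\mu+O(\eps))$ for odd $j$. As $\mu=\gamma+\frac32$, this is the assertion. The substitution $\xi=e^{\pi i/4}\tilde\xi$ replaces $(x,h,\mu)$ by $(-ix,ih,-\mu)$ and lowers $k$ by $2$. So we may take $k=0$ or $k=-1$.

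In scaled variables put
\[
\omega=\eps^{-1}\sqrt V+\frac{\mu(\xi^2+\frac23x)}{2\sqrt V}.
\]
Take the edges between the vertices $0,\dots,4$ given by Lemma \ref{tri}, with $|\vartheta|<\frac\pi2$. Choose the edge $(0,4)$ so that it separates the origin from the vertices $1,2,3$. On these paths the coefficient in \eqref{osc} is $\omega^2+O(\xi^{-2})$, and $\re\int\omega\,d\xi$ is monotone. The same paths serve for nearby $(x,h)$, so finitely many choices suffice.

The error-control integral in the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Ol} is $O(\eps)$. Hence, after normalising $\psi_m$, we have on all edges ending at the vertex $m$
\[
\psi_m=\omega_m^{-1/2}e^{\int\omega_m}(1+O(\eps)),\qquad\psi_m'=\omega_m\psi_m(1+O(\eps)),
\]
where $\omega_m$ is the branch recessive at $m$. On an edge $(m,m')$ we have $\omega_{m'}=-\omega_m$, and so
\[
W_{mm'}=-2\iota_{mm'}\,e^{\int\omega_m+\int\omega_{m'}}(1+O(\eps)),\qquad\iota_{mm'}=\omega_m^{1/2}/\omega_{m'}^{1/2}=\pm i .
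\]
A quadrilateral of the triangulation contains two zeros. The cyclic product of its four factors $\iota$ is the monodromy of $V^{1/4}$, which is $-1$. Therefore
\[
\frac{\iota_{j_1j_4}\iota_{j_2j_3}}{\iota_{j_1j_2}\iota_{j_3j_4}}=1,\qquad
\langle j_1,j_2,j_3,j_4\rangle=\exp\Bigl(\oint\omega_{j_2}\,d\xi+O(\eps)\Bigr),
\]
with the integral taken anticlockwise round the two zeros.

By \eqref{rect} and analytic continuation, the first term of $\omega$ contributes $-Z_{-1}$, $-Z_0$, $-Z_1$ to $\langle0,1,2,3\rangle$, $\langle0,1,3,4\rangle$, $\langle1,2,3,4\rangle$ respectively. With $\xi^2=x\PP(u;A)$, the second term contributes
\[
\frac\mu2\int\bigl(\PP+\tfrac23\bigr)\,du=\frac\mu6\oint d\ln\frac{f_2}{f_1},
\]
taken over the period $\Omega_j$. This is independent of $A$. As $\kappa_j\to0$, the cycle shrinks to $\PP=-\frac23$ for $j=0$, and to $\PP=-2$ for $j=\pm1$. So the value is $0$ for $j=0$, and $-\frac{2\pi}3i^j\mu$ for $j=\pm1$.
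\end{proof}

\section{Direct monodromy problem}\label{s5}

\subsection{Away from the degenerate cubics}
Lemma \ref{per} gives $dZ_j=Z_j\,dt/t-t\Omega_j\,dA$, and hence
\begin{equation}\label{diff}
\Omega_{k+1}\,dZ_k-\Omega_k\,dZ_{k+1}=2\pi i\,dt,\qquad dZ_k\wedge dZ_{k+1}=-\pi i\,dx\wedge dh .
\end{equation}

\begin{prop}\label{dir}
Let the scaled pair $(x,h)$ stay in a compact subset of $\mathcal D_k$, and let $\lambda u/x$ be bounded. If a point $Q$ over $x$ is close to $Q_0(x,A,u)$, then $X_j=\exp(\ell_j-Z_j)$ for $j=k,k+1$, where $\ell_j=O(1)$ and
\begin{equation}\label{phase}
\Omega_{k+1}\ell_k-\Omega_k\ell_{k+1}=2\pi iu+O(\eps|x|/\lambda).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{close} and transversality, the trajectory crosses $\Sigma$ at a unique point with $x_0=x-u/x+O(\eps/\lambda)$, and there $h_0=h+O(\lambda)$. Proposition \ref{wkb} gives logarithms
\begin{equation}\label{ell}
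\ell_j=Z_j(x,h)-Z_j(x_0,h_0)+O(\eps).
\end{equation}
The scaled increments of $x,h$ are $O(\eps)$, and $Z_j$ has weight $2$. So the difference is $O(1)$ and equals its linear part up to $O(\eps)$. Now use \eqref{diff} and $\Omega_j=-2x\,\partial_hZ_j=O(|x|/\lambda)$.
\end{proof}

\subsection{Near the nodes}\label{s52}
Fix $k$ and a small absolute constant $\rho>0$. Here $\lambda$ is comparable to $|x|$. Identify a finite point $Q$ over $x$ with the point $Y_j=f_j/x$ of the surface $\{c=0,\ x=1\}$. Then $\Theta_l^{-1}$ gives coordinates $p_\pm$ on a bidisc $B_l=\{|p_\pm|\le4\rho\}$ of initial values over $x$. Only a bounded range of $l$ is needed.

\begin{prop}\label{node}
Let $(\alpha,\beta)$ be generic, let $|\phi_k|\le\frac23\pi$, and let $|x|$ be large. Then $X_k\ne0$ on $B_l$. For a suitable branch of $\nu$, the functions \eqref{w} are holomorphic on $|p_\pm|\le\frac12\rho$, and there $w_\pm=p_\pm+O(\eps)$. The constants are uniform in $(\alpha,\beta)$.
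\end{prop}
\begin{proof}
\emph{Step 1: the branch of $\nu$.}
In this step and the next we allow $|\phi_k|\le\frac34\pi$. Let $E_l=\{\frac12\rho\le|p_\pm|\le4\rho\}$. By Lemma \ref{dom}(2), Proposition \ref{dir} applies at every point of $E_l$, with index $k$ or $k-1$ and with $e^{2\pi iu/\Omega_k}=q^lp_+$. By \eqref{ell}, $\ell_k$ does not depend on the choice of index, since $Z_k$ is single-valued near $\kappa_k=0$.

If $u$ changes by a period, each $\ell_j$ changes by an element of $2\pi i\Z$. So \eqref{phase} shows that adding $\Omega_k$ to $u$ leaves $\ell_k$ unchanged, while adding $\Omega_{k+1}$ increases it by $2\pi i$. Thus $\ell_k$ is a single-valued bounded logarithm of $X_ke^{Z_k}$ on $E_l$, where $A=-Y_0Y_1Y_2$.

A function holomorphic on a closed bidisc, with a continuous logarithm on the distinguished boundary, has no zeros. This follows from the argument principle, applied in one variable and then in the other. Hence $\ell_k$ extends to $B_l$, and it is $O(1)$ there by the maximum principle. Put $\nu_l=(Z_k-\ell_k)/(2\pi i)$. On $B_{l+N}=B_l$ we have $\nu_{l+N}=\nu_l-1$.

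\emph{Step 2: the critical values.}
The function $\nu_l/\varpi_0$ is an $O(\eps)$ perturbation of $G(\kappa_k)/27=q+O(q^2)$, where $q=p_+p_-$. So it has exactly one critical point in $|p_\pm|\le3\rho$, at distance $O(\eps)$ from the origin. Let $-b_l$ be the critical value of $\nu_l$. Then $b_l=O(1)$ and $b_{l+N}=b_l+1$. Since $\nu_l$ is a first integral, its partial derivative in $x$ vanishes at the critical point. So $b_l$ is independent of $x$.

Now define $n_j,n,A,q,\varpi,w_\pm$ as in Section \ref{s22}, with $\nu=\nu_l$ and with $b_j$ in place of $a_j$. The new $q$ is $p_+p_-+O(\eps)$ and has the critical value $0$. After a translation by $O(\eps)$ it has the form $g_1p_+^2+(1+g_2)p_+p_-+g_3p_-^2$, with holomorphic $g_m=O(\eps)$. Factoring this quadratic form gives coordinates with
\[
\tilde p_\pm=p_\pm+O(\eps),\qquad q=\tilde p_+\tilde p_-\qquad(|\tilde p_\pm|\le2\rho).
\]

\emph{Step 3: the zeros of $X_{k+1}$.}
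By \eqref{exch}, $X_{k-1}X_{k+1}$ is a function of $\nu$ with simple zeros, which form the $N$ progressions $-a_j+\Z$. Consider the zeros $z$ with $|z|\le\frac54\rho^2|\varpi_0|$. The curve $\nu_l=z$ is an annulus, unless $z=-b_l$, when it is the pair of discs $\tilde p_+\tilde p_-=0$. On each irreducible component exactly one of $X_{k\pm1}$ vanishes identically, and it does so simply. Let $m_l(z)\in\{0,1\}$ be the order of $X_{k+1}$ along the component that meets $|\tilde p_+|=\rho$. This order does not change when $t$ varies by $O(1)$, since the component sweeps out a connected smooth hypersurface.

By Lemmas \ref{close} and \ref{tate}, the flow carries the connected set $\{|\tilde p_-|=\rho,\ |\tilde p_+|\le\frac32\rho\}\subset B_l$, in bounded scaled time, to within $O(\eps)$ of the set $\{|\tilde p_+|=\rho,\ |\tilde p_-|\le\frac32\rho\}\subset B_{l+1}$. It carries $\nu_l$ into $\nu_{l+1}$. Indeed, the difference is a constant integer, and it vanishes at points of $E_l$, where both branches come from the same crossing of $\Sigma$.

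Hence $m_{l+1}(z)$ is the order of $X_{k+1}$ along the component of $\nu_l=z$ that meets $|\tilde p_-|=\rho$. In particular $m_{l+1}(z)=m_l(z)$ unless $z=-b_l$. Also $m_{l+N}(z)=m_l(z+1)$. It follows that
\[
m_l(z)=m_l(z+1)\quad\text{unless}\quad z\in\{-b_l,\dots,-b_{l+N-1}\}.
\]
At the right end of each progression the curve meets $E_l$, and Proposition \ref{dir} applies with index $k$. So $X_{k+1}\ne0$ there, and $m_l=0$. At the left end it applies with index $k-1$, so $X_{k-1}\ne0$ and $m_l=1$.

Each of the $N$ progressions therefore contains exactly one of $-b_l,\dots,-b_{l+N-1}$. Moreover, $m_l(z)=1$ exactly at the poles of $\prod_{j=l}^{l+N-1}\Gamma(z+b_j)$. The first fact shows that $w_+w_-=q$ still holds. Since $\sum_{j=0}^{N-1}a_j=\frac12N$, it also shows that
\[
d=\sum_{j=0}^{N-1}\bigl(b_j-\tfrac12\bigr)\in\Z .
\]
The second fact, for $l$ and $l+1$, shows that the poles of the Gamma factors in $w_-$ cancel exactly the zeros of $X_{k+1}$ other than a simple zero along $\tilde p_-=0$. So $w_-/\tilde p_-$ is holomorphic and zero-free on $|\tilde p_\pm|\le\rho$.

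\emph{Step 4: the estimate.}
On the torus $|\tilde p_\pm|=\rho$, apply Proposition \ref{dir} with the comparison point $\Theta_l(\tilde p_+,\tilde p_-)$. Its modulus is the $A$ of Step 2, and $\ell_k=Z_k-2\pi i\nu_l$. Use index $k$ (upper signs) or $k-1$ (lower signs) according as $|\arg(\pm n)-\frac12\phi_k|\le\frac\pi2$. Dividing \eqref{phase} by $\Omega_k$ and using \eqref{leg}, we get
\[
q^l\tilde p_+=X_{k\pm1}^{\mp1}\,e^{2\pi it/\Omega_k}q^{-N\nu_l}(1+O(\eps)),\qquad\ln q=\ln(\pm n)-\ln(\pm\varpi).
\]
Here $1/n=O(\eps)$ and $|\arg(\pm n)|\le\frac56\pi$. By Stirling's formula, each factor of the product in $w_-$ is $q^{n_j-1/2}(1+O(\eps))$ in the first case. Each factor of the product in $w_+$ is $q^{1/2-n_j}(1+O(\eps))$ in the second. Since $\sum_{j=l}^{l+N-1}(n_j-\frac12)=N\nu_l+l+d$, both cases give
\[
w_-/\tilde p_-=\tilde p_+/w_+=q^d(1+O(\eps)).
\]
The left-hand side has no zeros or poles in the bidisc, so $d=0$. By the maximum principle, $w_\pm=\tilde p_\pm(1+O(\eps))$ in the whole bidisc.

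\emph{Step 5: $b_j=a_j$.}
For $N=1$ this is the equality $d=0$. Let $N=3$ and $\varsigma=i^{k-1}=\pm1$. On the line $Y_j=0$, the flow with $c=0$ is $Y_{j+1}=2/(e^{2u}-1)$ up to a translation of $u$, and $2\pi i/\Omega_k=2\varsigma$. The index $l$ increases as $\varsigma\re u$ decreases, and the nodes $-1$ and $0$ lie on $Y_0=0$. So the nodes $l-1$ and $l$ lie on the line $Y_j=0$ with $j\equiv-\varsigma l\bmod3$. From the first to the second, $Y_{j+1}$ changes by $-2\varsigma$.

The flow extends $\nu_{l-1}$ and $\nu_l$ to a single branch $\nu$ near the segment joining these nodes. With $A=-Y_0Y_1Y_2$ we have there
\[
\nu=\frac{Z_k}{2\pi i}+g,\qquad\frac{Z_k}{2\pi i}=\frac\varsigma2\,t\,Y_0Y_1Y_2(1+O(A)),\qquad g=O(1).
\]
Cauchy's estimate in the sector gives $\partial_tg=O(\eps)$. By \eqref{sym},
\[
dY_j/dt=Y_j(Y_{j+1}-Y_{j+2})+(c_j-Y_j)/(2t).
\]
So on the line $Y_j=0$ the identity $d\nu/dt=0$ becomes
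\[
Y_{j+1}Y_{j+2}\bigl(\partial g/\partial Y_{j+1}+\tfrac14\varsigma c_j\bigr)=O(\eps).
\]
By the maximum principle the bracket is $O(\eps)$ on the whole segment. The value of $g$ at the node $l$ is $-b_l+O(\eps)$. Integrating and letting $x\to\infty$, we obtain $b_l-b_{l-1}=-\frac12c_{-\varsigma l}$. The $a_l$ satisfy the same relations, and $d=0$ gives $b_l=a_l$.
\end{proof}

\section{Proofs of the main results}\label{s6}

Solutions with generic $(\alpha,\beta)$ and with all $X_j\ne0$ are dense, and for them all $n_j\notin\Z$. Our constants are uniform. So it suffices to prove the theorems for such solutions, with slightly larger $M$ and $\delta_0$ in Theorems \ref{t1} and \ref{t2}, and then to pass to the limit. For Theorem \ref{t3} the limit is taken along a subsequence on which the data $(k,A)$ or $(k,l,n,w_\pm)$ converge.

\subsection{Proof of Theorem \ref{t1}}\label{s61}
Changing the logarithms changes $\chi_k$ by a period. Choose them so that $\ell_j=\ln X_j+Z_j$ satisfies $|\ell_j|\le M+\pi$. By \eqref{leg},
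\[
u:=t+\chi_k=\frac{\Omega_{k+1}\ell_k-\Omega_k\ell_{k+1}}{2\pi i}.
\]
By Lemma \ref{dom}(1), the scaled pair $(x,h)$ lies in a compact subset of $\mathcal D_k$. In particular $\lambda u/x=O(1)$.

On a fixed scaled neighbourhood of $(x,h)$ in $\Sigma$, Proposition \ref{wkb} shows that $-\eps(\ln X_k,\ln X_{k+1})$ is an $O(\eps^2)$ perturbation of the scaled map $(Z_k,Z_{k+1})$. The latter has Jacobian $-\pi i$. Hence there is a point $(x_0,h_0)\in\Sigma$, at scaled distance $O(\eps)$, at which $X_k$ and $X_{k+1}$ take the same values as for $y$. By \eqref{exch} so does $X_{k-1}$, and by Lemma \ref{mono} the point lies on $y$.

Now \eqref{ell} holds, and \eqref{diff} gives $x-x_0=u/x+O(\eps/\lambda)$. By Lemma \ref{close}(2), the point of $y$ over $x$ is close to $Q_0(x,A,u)$. Lemma \ref{close}(3) completes the proof. \qed

\subsection{Proof of Theorem \ref{t2}}\label{s62}
Adding an integer to $\nu$, we may assume that $0\le l<N$. Choose $\delta_0$ so that $|n|\le2\delta_0|t|$ implies $|q|\le\rho^2/25$.

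Keep $n$ fixed and vary $t$. By \eqref{leg} we have $2\pi it/\Omega_k-Nn\ln q=-Z_{k+1}$, and by \eqref{diff} its derivative is $2\pi i/\Omega_k$. The logarithmic derivatives of $\varpi$, $q$ and $\Omega_k$ are $O(\eps)$. So for bounded $\tau$,
\begin{equation}\label{shift}
w_\pm(t+\tau)=e^{\pm2\pi i\tau/\Omega_k}\,w_\pm(t)\,(1+O(\eps)).
\end{equation}
Since $|w_\pm|\le M$ and $|w_+w_-|\le\rho^2/25$, there is a bounded $\tau$ with $|w_\pm(t+\tau)|\le\frac14\rho$.

By Proposition \ref{node} and the inverse function theorem, the functions $w_\pm$ take these two values at a point of $B_l$ over $t+\tau$, where $p_\pm=w_\pm(t+\tau)+O(\eps)$. The two values determine $q$, hence $n$ and $X_k$, and then $X_{k\pm1}$ by \eqref{w}. By Lemma \ref{mono} the point lies on $y$. Following the flow back to $t$, and using \eqref{shift} and Lemma \ref{close}, we obtain the theorem. \qed

\subsection{Proof of Theorem \ref{t3}}
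By Lemma \ref{close}(1), the point of $y$ over $x$ is close to a point $Q_0$ with some modulus $A$. Let $\delta$ be a small absolute constant.

If $|\kappa_0|,|\kappa_1|\ge\delta$, let $k$ be a type of $(x,A)$. By Lemma \ref{dom}(1) the scaled periods are bounded. So $Q_0=Q_0(x,A,u)$ with $\lambda u/x$ bounded, and Proposition \ref{dir} gives \eqref{bout}.

Otherwise choose $k$ with $|\kappa_k|<\delta$ and $|\phi_k|\le\frac\pi2$. After scaling by $x$, Lemma \ref{tate} gives $Q_0=\Theta_l(p_+,p_-)$ with $|p_\pm|\le1$. A flow of bounded scaled time brings this point into $|p_\pm|\le\frac14\rho$, where Proposition \ref{node} applies to $y$. By \eqref{shift}, $w_\pm=p_\pm+O(\eps)$ at the original $x$. Hence $|w_\pm|\le2$, and $|n|=|\varpi w_+w_-|\le\delta_0|t|$ if $\delta$ is small enough. \qed

\subsection{Proof of Theorem \ref{t4}}
Scale by $x$ instead of $\lambda$. Call a holomorphic function of $x$ and of some bounded variables \emph{expandable} if it has a uniform asymptotic expansion in powers of $x^{-2}$. On slightly smaller domains, this property is preserved by composition, by the implicit function theorem and by Cauchy's integral formula. The flow over a bounded scaled time is holomorphic in $x^{-2}$. The remainder in Proposition \ref{wkb} is expandable, by the higher Liouville--Green approximations \cite[Chapter 10]{Ol} along the same paths.

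In Section \ref{s61} we solved \eqref{ell} for the bounded unknowns $x(x-x_0)$ and $(h-h_0)/x$, and then applied the flow. The equations are expandable, with invertible linear leading part. This proves the first case. In the same way, the $\ell_j$ of Proposition \ref{dir} are expandable functions of $Q$ and $Q_0$.

In Section \ref{s52}, $\ell_k$ is therefore expandable on the distinguished boundary of $B_l$. The expansions for the indices $k$ and $k-1$ agree on overlaps, by uniqueness. By Cauchy's formula $\ell_k$ is expandable inside, and hence so are $\tilde p_\pm$. By Stirling's series, $w_-/\tilde p_-$ is expandable on the torus of Step 4, and hence inside it. The factor in \eqref{shift} is expandable by \eqref{w}. Inversion and the flow, as in Section \ref{s62}, give the second case. All coefficients so constructed are holomorphic in $(\alpha,\beta)$, so the passage to non-generic parameters is valid. \qed

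\subsection{Proof of Corollary \ref{cor}}
By Lemma \ref{type}, Theorem \ref{t1} applies with $A=A_{\arg x}$. This gives the estimate.

Now fix a ray $\arg x=\phi$. The theorem also applies with the fixed value $A=A_\phi$ when $t$ is at bounded distance from the ray $\arg t=2\phi$. The function $Y=y/x$ satisfies
\[
Y_{tt}=\frac{Y_t^2}{2Y}+\frac32Y^3+4Y^2+2Y+\frac{(\beta-4\alpha)Y-2Y_t}{2t}+\frac{Y^2-\beta^2}{8t^2Y}.
\]
Take $t_m\to\infty$ on the ray with $t_m+\chi_k\to u_*$ modulo periods, and put $p(\tau)=\PP(u_*+\tau)$. Away from the poles of $p$, the functions
\[
2t_m\bigl(Y(t_m+\tau)-\PP(t_m+\chi_k+\tau)\bigr)
\]
are locally bounded. So a subsequence converges to a holomorphic function $\Delta$. It solves the linearised autonomous equation with the inhomogeneous term $(\beta-4\alpha)p-2p'$, which is not identically zero. Hence $\Delta$ does not vanish identically on the line $e^{2i\phi}\mathbb R$, and the error on the ray is not $o(x^{-2})$. \qed

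\section{Periods and the Boutroux equations}\label{s7}

Put $v^2=\zeta^4+4\zeta^3+4\zeta^2+4A\zeta$. For $0<A<\frac8{27}$ its non-zero roots satisfy $\zeta_5<\zeta_3<\zeta_1<0$. Under $\xi^2=x\zeta$ we have $\sqrt V\,d\xi=\frac12t\,v\,d\zeta/\zeta$.

\begin{lem}\label{per}
With suitable orientations, $\Omega_j$ and $-Z_j$ are the periods of $d\zeta/v$ and $\sqrt V\,d\xi$ over the cycle round $[\zeta_3,\zeta_1]$ for even $j$, and round $[\zeta_5,\zeta_3]$ for odd $j$. Moreover,
\begin{equation}\label{leg}
\partial_AZ_j=-t\Omega_j,\qquad\Omega_{k+1}Z_k-\Omega_kZ_{k+1}=2\pi it .
\end{equation}
\end{lem}
\begin{proof}
Expand $1/v$ in powers of $A$ and take residues at $\zeta=-2$. The period round $[\zeta_5,\zeta_3]$ is
\[
\pm\pi i\sum_{m\ge0}\frac{(3m)!}{m!^3}\Bigl(\frac A8\Bigr)^m=\pm\Omega_1 .
\]
Continuation round $A=\frac8{27}$ adds to it a non-zero multiple of the other period, which therefore solves the same hypergeometric equation. That period is holomorphic at $A=\frac8{27}$, where a residue gives the value $\pm\sqrt3\pi$. So it is $\pm\Omega_0$.

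The first identity in \eqref{leg} follows from the definitions. It identifies $-Z_j$, since both $Z_j$ and the corresponding period vanish at $\kappa_j=0$. The hypergeometric equation gives $G=\frac92\kappa(1-\kappa)F'$, so the left-hand side of the second identity does not depend on $A$. At $\kappa_k=0$ it equals $2\pi it$, because $G(1)=9\sqrt3/(4\pi)$ (cf.\ \cite[Lemma 8.9]{Sh}).
\end{proof}

\begin{lem}\label{dom}
$(1)$ The scaled pairs $(x,h)$ of type $k$ with $|\kappa_0|,|\kappa_1|\ge\delta$ lie in a compact subset of $\mathcal D_k$.

$(2)$ Let $\kappa_k\ne0$ be small, let $|\phi_k|\le\frac34\pi$ and $Z_k=2\pi in$. If $|\arg(\pm n)-\frac12\phi_k|\le\frac\pi2$, then $(x,h)$ lies in $\mathcal D_k$ for the upper sign and in $\mathcal D_{k-1}$ for the lower sign, on the sheet where $\arg Z_k=\arg(\pm n)\pm\frac\pi2$.
\end{lem}
\begin{proof}
(1) Let $\theta=\arg\kappa\in[0,\pi]$. Euler's integral represents $F(\kappa)$ as an average of $(1-\kappa\tau)^{-1/3}$ over $0<\tau<1$. So $F(\kappa)$, and with it $G(\kappa)/\kappa$, is non-zero and has argument in $[0,\frac13(\pi-\theta)]$. Hence
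\[
0\le\arg G(\kappa)\le\tfrac\pi3+\tfrac23\theta .
\]
The angles of the triangle $0,1,\kappa$ at $0$ and $1$ have sum at most $\pi$. Applying the bound to $\kappa$ and to $1-\bar\kappa$, we get $0\le\arg G(\kappa)-\arg G(1-\kappa)\le\frac43\pi$. Therefore
\begin{equation}\label{gap}
\tfrac\pi2\le\arg Z_k-\arg Z_{k+1}\le\tfrac{11}6\pi\qquad(\im\kappa_k\ge0).
\end{equation}
So \eqref{cell} holds whenever $\vartheta$ differs by less than $\frac\pi{12}$ from the mean of the two arguments. These triples form a connected set which meets $\mathcal W_k$, so they lie in $\mathcal W_k$. For type $k$ the mean lies in $[-\frac\pi2,\frac\pi2]$, so we can take $|\vartheta|<\frac\pi2$.

As $A\to\infty$, the scaled pair approaches points with $x=0$ and $|h|=1$. There the scaled $Z_j$ are non-zero, since $|G(\kappa)|$ is comparable to $|\kappa|^{2/3}$, and the same inequalities hold. This gives compactness.

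(2) As $\kappa_k\to0$ with bounded argument, $\arg Z_{k\pm1}=\phi_k\mp\frac\pi2+o(1)$. If $|\vartheta-\frac12\phi_k|\le\frac\pi{12}$, then $|\vartheta|$ and $|\phi_k-\vartheta|$ are at most $\frac{11}{24}\pi$. So \eqref{cell}, for index $k$ or $k-1$, reduces to $0<\pm(\arg Z_k-\vartheta)<\pi$, which holds for some such $\vartheta$. These conditions define a convex set of $(\phi_k,\arg Z_k,\vartheta)$. It contains the points with $\phi_k=\arg Z_k=0$ and small $\mp\vartheta>0$, so it lies in the required component.
\end{proof}

\begin{lem}\label{type}
If $\frac\pi4k<\phi=\arg x<\frac\pi4(k+1)$, then $(x,A_\phi)$ is of type $k$, and $\arg Z_k=-\arg Z_{k+1}=\frac\pi2$.
\end{lem}
\begin{proof}
Let $m$ be a type of $(x,A_\phi)$. By \eqref{gap}, both $\arg Z_m$ and $-\arg Z_{m+1}$ lie in $[-\frac\pi4,\frac{17}{12}\pi]$. By the Boutroux equations, both equal $\frac\pi2$. Since $\arg G(\kappa_m)\ge0\ge\arg G(\kappa_{m+1})$, it follows that $0\le\phi_m\le\frac\pi2$. Hence $m=k$.
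\end{proof}

\end{document}
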